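\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}

\title[Eigenvalue splitting across a crossing]{Uniform eigenvalue splitting across an energy-level crossing for a system of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two coupled semiclassical Schr\"odinger operators on the line, whose potentials each form a well and cross transversally. We locate the eigenvalues for all small $h$, at energies above, at and below the crossing. For symmetric wells, one formula involving the Airy function gives the splitting on this whole range. The splitting has size $h^{3/2}$ above the crossing and $h^{4/3}$ at the crossing. Below it, the size is $h^2$ in general, and exponentially small if the interaction is symmetric too. Above the crossing we reduce the known remainder $\cO(h^{7/4})$ to $\cO(h^{5/2})$ by adding two corrections, and we prove that both are needed. We also show that the splitting can vanish exactly.
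\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenvalues, for small $h>0$, of the operator
\begin{equation}\label{P}
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\frac{d^2}{dx^2}+V_j(x),
\end{equation}
on $L^2(\R)\oplus L^2(\R)$, where $W$ is a semiclassical differential operator of order one. Such systems come from the Born--Oppenheimer approximation for diatomic molecules \cite{KMSW}. Each potential has one well, and the two graphs cross transversally at $x=0$, at the energy $0$. If the wells are mirror images of each other, $P_1$ and $P_2$ have the same spectrum. The problem is then to find how far the interaction separates each double eigenvalue.

For a scalar symmetric double well, the splitting is caused by tunneling and is exponentially small \cite{HS}. For a system, it depends on the position of the energy relative to the crossing. Pettersson \cite{Pe} treated the lowest eigenvalues, which lie below the crossing, for an interaction of size $h^2$.

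The closest work is that of Assal and Fujii\'e \cite[Theorem 2.2]{AF}. They work in a window of width $\cO(h)$ around a fixed energy above the crossing, with $h$ in a suitable set accumulating at $0$ and with $W$ elliptic at the crossing points. They show that the eigenvalues of $P$ are within $\cO(h^{3/2})$ of those of $P_1\oplus P_2$, and that in the symmetric case the splitting is
\begin{equation}\label{AFformula}
2\frac{\sqrt{\mathcal D(E)}}{\cA'(E)}\,h^{3/2}+\cO(h^{7/4}),
\end{equation}
with an explicit oscillating coefficient $\mathcal D$. Bohr--Sommerfeld phases for avoided crossings are discussed in \cite{CdV2}, and transfer matrices at tangential crossings are computed in \cite{AFH1,HLT}. The other results we know at or below the crossing level concern resonances, and each treats one energy regime: see \cite{FMW,AFH2} for energies close to the crossing and \cite{As} for energies below it.

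Here we treat all the regimes together, from the ground state upward, for every small $h$ and with no ellipticity condition. Theorem \ref{T1} locates the eigenvalues for general wells. Theorem \ref{T2} gives the splitting for symmetric wells, with a remainder that is uniform across the crossing level. When the interaction is also symmetric, this remainder carries the exact tunneling factor. Theorem \ref{T3} shows that the optimal remainder in \eqref{AFformula} is $\cO(h^2)$ in general and $\cO(h^{5/2}\log(1/h))$ for a symmetric interaction, and it identifies the terms responsible. We do not treat tangential crossings, and we prove optimality of the remainders only above the crossing level.

Our method does not use microlocal connection formulae. We reduce $P$ to a $2\times2$ matrix by a Schur complement. The series defining this matrix is controlled by one bilinear estimate (Proposition \ref{bil}). That estimate holds uniformly while the two crossing points in phase space merge and disappear, and it tolerates the sharp Agmon weight. The first step of the usual adiabatic decoupling, cut off at the right distance from the crossing, then gives the precise size of the higher terms. What remains is an overlap integral of two scalar eigenfunctions. Airy approximations of such integrals are familiar in the physics literature \cite{Mi,Be}. We prove the one we need with the method of Chester, Friedman and Ursell \cite{CFU}.

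\section{Assumptions and results}

Let $I=[E_1,E_2]$ with $E_2>0$. The number $E_1$ may have either sign.

\medskip\noindent
{\bf Assumption (A1).} The potentials are smooth, real and bounded, and for $j=1,2$:
\begin{itemize}
\item[i)] $\liminf_{|x|\to\infty}V_j(x)>E_2$.
\item[ii)] For $E\in I$ with $E>\min V_j$, the set $\{V_j\le E\}$ is an interval $[\alpha_j(E),\beta_j(E)]$, with $V_j<E$ inside and $V_j'\ne0$ at the ends. If $\min V_j\in I$, the minimum is non-degenerate.
\item[iii)] $\{V_1=V_2\le E_2\}=\{0\}$, $V_1(0)=V_2(0)=0$ and $V_1'(0)>0>V_2'(0)$.
\end{itemize}

\noindent
{\bf Assumption (A2).} $W=r_0(x)+hr_2(x)+r_1(x)h\partial_x$, where the $r_j$ are smooth and real, and $r_0,r_1,r_1',r_2$ are bounded.

\medskip
The setting of \cite{AF} corresponds to $E_1>0$ and $r_2=0$. The operator $P$ is self-adjoint on $H^2\oplus H^2$, and for small $h$ its spectrum is discrete up to $E_2$. Assumption (A1) persists on a slightly larger interval, which we use without comment. Set
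\[
\cA_j(E)=\int_{\alpha_j(E)}^{\beta_j(E)}\sqrt{E-V_j(x)}\,dx .
\]
We use the scalar Bohr--Sommerfeld rule (see \cite{Ya}, and \cite{HR,CdV1} for the bottom of the well): the eigenvalues of $P_j$ near $I$ are simple, and they correspond bijectively, up to a uniform $\cO(h^2)$, to the roots of $\cA_j(E)=(k+\frac12)\pi h$, $k=0,1,\dots$. We fix $c_0>0$ such that consecutive ones are more than $4c_0h$ apart.

Our remainders are expressed with
\[
\mu=|E|+h^{2/3},\qquad \omega=h^{1/2}\mu^{-1/4},\qquad \Lambda=\log\big(2+|E|h^{-2/3}\big).
\]
Thus $\omega\asymp h^{1/2}$ and $\Lambda\asymp\log(1/h)$ away from $E=0$, while $\omega\asymp h^{1/3}$ and $\Lambda\asymp1$ for $E=\cO(h^{2/3})$. Let $\lambda_n$ and $\lambda_n^0$ be the min-max values of $P$ and of $P_1\oplus P_2$.

\begin{theorem}\label{T1}
Assume {\bf(A1)} and {\bf(A2)}. The following holds uniformly for all small $h$, with $\omega$ evaluated at the energy considered.
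\begin{itemize}
\item[(i)] If $\lambda_n$ or $\lambda_n^0$ belongs to $I$, then $\lambda_n=\lambda_n^0+\cO(h\omega)$.
\item[(ii)] Let $e_1\in I$ be an eigenvalue of $P_1$. Suppose that $P_2$ has an eigenvalue $e_2$ with $|e_1-e_2|\le c_0h$, and put $w=\la\psi_1,W\psi_2\ra$, where $\psi_j$ are real normalized eigenfunctions. Then $w=\cO(\omega)$, and the two corresponding eigenvalues of $P$ are
\[
\frac{e_1+e_2}2\pm\sqrt{\frac{(e_1-e_2)^2}4+h^2w^2}+\cO(h\omega^2).
\]
If there is no such $e_2$, the corresponding eigenvalue is $e_1+\cO(h\omega^2)$. The same holds with the roles of $P_1$ and $P_2$ exchanged.
\end{itemize}
\end{theorem}

Write $\check u(x)=u(-x)$, and $\check W$ for the conjugate of $W$ by this reflection. The \emph{symmetric case} is $V_2=\check V_1$. We then drop the index $1$ from $V_1,\alpha_1,\beta_1,\cA_1$. The \emph{fully symmetric case} is when also $\check W=W^*$. This holds, for instance, if $r_0,r_1$ are even and $r_2=r_1'/2$. Define
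\[
\cB(E)=2\int_0^{\beta(E)}\sqrt{E-V}\,dx\quad(E\ge0),\qquad S(E)=2\int_{\beta(E)}^0\sqrt{V-E}\,dx\quad(E\le0),
\]
and $S(E)=0$ for $E\geq0$. Let $\rho=-(3\cB/2)^{2/3}$ for $E\ge0$ and $\rho=(3S/2)^{2/3}$ for $E\le0$. The functions $\rho$ and $\kappa=(-E/\rho)^{1/2}>0$ are smooth across $E=0$. Set
\begin{align}
\tau(E)&=\frac{\pi h^{4/3}}{\cA'(E)\sqrt{2V'(0)\kappa}}\Big(r_0(0)\Ai(h^{-2/3}\rho)-h^{1/3}\kappa\, r_1(0)\Ai'(h^{-2/3}\rho)\Big),\label{tau}\\
\delta(E)&=\frac1{2\cA'(E)}\int_{\alpha(E)}^{\beta(E)}\frac{r_0^2-\check r_0^2+(E-V)(r_1^2-\check r_1^2)}{(V-\check V)\sqrt{E-V}}\,dx .\label{delta}
\end{align}
The integrand in \eqref{delta} has no pole at $x=0$. Finally, let $g_k=\frac{\sqrt{2\pi}}{k!}(k+\frac12)^{k+1/2}\exp(-k-\frac12)$ be Furry's factor \cite{Fu}, which tends to $1$ as $k\to\infty$.

\begin{theorem}\label{T2}
Assume {\bf(A1)}, {\bf(A2)} and $V_2=\check V_1$. Let $h$ be small and let $E\in I$ satisfy $\cA(E)=(k+\frac12)\pi h$. Then $P$ has exactly two eigenvalues $E_-\le E_+$, counted with multiplicity, within $c_0h/2$ of $E$, and uniformly in $E$
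\begin{equation}\label{main1}
E_+-E_-=\sqrt{4\tau(E)^2+h^4\delta(E)^2}+\cO(h\omega^3\Lambda).
\end{equation}
In the fully symmetric case they can be labelled $E^{\rm ev}$, $E^{\rm od}$, with eigenfunctions of the form $(u,\check u)$ and $(u,-\check u)$ respectively. For each fixed $c>0$ we then have, uniformly,
\begin{align}
E^{\rm ev}-E^{\rm od}&=2\tau(E)+\cO\big(h\omega^3\Lambda\,e^{-S(E)/h}\big)&&\text{for }E\ge\min V+c,\label{main2}\\
E^{\rm ev}-E^{\rm od}&=2g_k\tau(E)+o\big(h^{3/2}e^{-S(E)/h}\big)&&\text{for }E\le-c.\label{main3}
\end{align}
\end{theorem}

The term $\tau$ is $\cO(h\omega e^{-S/h})$, so the remainder in \eqref{main2} gains a factor $\omega^2\Lambda$. Formula \eqref{main3} includes the ground state. For $E>0$ put
\[
\cT(E,\vartheta)=\sqrt{\frac{\pi}{2V'(0)}}\Big(r_0(0)E^{-\frac14}\sin\big(\vartheta+\tfrac\pi4\big)+r_1(0)E^{\frac14}\cos\big(\vartheta+\tfrac\pi4\big)\Big).
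\]
The coefficient in \eqref{AFformula} is $\mathcal D=\cT(E,\cB/h)^2$. The asymptotics of $\Ai$ give
\begin{equation}\label{regimes}
\cA'(E)\tau(E)=\begin{cases}
h^{3/2}\cT(E,\cB/h)+\cO(h^{5/2}),&E\ge c,\\[1mm]
\dfrac{\pi r_0(0)h^{4/3}}{2^{1/3}V'(0)^{2/3}}\Ai\Big(-\dfrac{2^{2/3}E}{(V'(0)h)^{2/3}}\Big)+\cO(h^{5/3}),&E=\cO(h^{2/3}),\\[3mm]
h^{3/2}\sqrt{\dfrac\pi{8V'(0)}}\big(r_0(0)|E|^{-\frac14}+r_1(0)|E|^{\frac14}+\cO(h)\big)e^{-S/h},&E\le-c.
\end{cases}
\end{equation}

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, let $I'\subset I\cap(0,\infty)$ be a compact interval. For $E\in I'$, formulae \eqref{main1} and \eqref{main2} hold with remainder $\cO(h^{5/2})$ if $\tau$ is replaced by
\[
\tau_1(E)=\frac{h^{3/2}}{\cA'(E)}\cT\Big(E,\frac{\cB(E)}h-\gamma h\log\frac1h\Big),\qquad \gamma=\frac{r_0(0)^2+Er_1(0)^2}{4V'(0)\sqrt E}.
\]
Suppose moreover that $(r_0(0),r_1(0))\ne(0,0)$ and that $\cB/\cA$ is not constant on $I'$.
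\begin{itemize}
\item[(i)] If $\delta$ has no zero in $I'$, then $E_+-E_-\ge ch^2$ on $I'$ for some $c>0$. The error in \eqref{AFformula} is $\cO(h^2)$ and is not $o(h^2)$.
\item[(ii)] In the fully symmetric case, the error in \eqref{AFformula} and in \eqref{main2} is $\cO(h^{5/2}\log(1/h))$ on $I'$ and is not of smaller order. There is $c>0$ such that, for every large $k$, the $k$-th pair is an exact double eigenvalue for at least $ck$ values of $h$.
\end{itemize}
\end{theorem}

\begin{remark}
If $0\in I$, then $\cB/\cA\to0$ as $E\to0^+$. So the condition on $\cB/\cA$ holds for $I'=[E',E_2]$ with $E'>0$ small. One has $\delta>0$ if, for example, $r_1=0$, $r_0>0$ and $r_0'>0$. Below the crossing, \eqref{main1} shows that such an interaction gives a splitting of size $h^2$, although the wells are symmetric. The logarithm in $\tau_1$ agrees with the Stokes phase of Landau--Zener theory; compare \cite{CdV2}.
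\end{remark}

\section{Estimates for the scalar operators}

All functions are real unless stated otherwise, and $\|\cdot\|$ is the $L^2(\R)$ norm. We write $A\ls B$ if $A\le CB$ with $C$ independent of $h$ and of the energy.

\subsection{Solutions near a turning point}
For a potential $V$ and a bounded energy $z$, put
\[
q=|V-z|+h^{2/3},\qquad [u]=q^{1/4}|u|+q^{-1/4}|hu'|.
\]
We recall \cite[Chapter 11, Theorem 3.1]{Ol}. Suppose that $V-z$ has exactly one zero $b$ in a compact interval, with $V'(b)>0$. Let $\zeta$ be the smooth increasing solution of $\zeta\zeta'^2=V-z$, and let $d(x)=\int_b^x\max(V-z,0)^{1/2}$. Then $-h^2y''+(V-z)y=0$ has solutions
\begin{equation}\label{olver}
y_-=\frac{\sqrt\pi\,\Ai(h^{-2/3}\zeta)}{h^{1/6}\zeta'^{1/2}}+\varepsilon_-,\quad
y_+=\frac{\sqrt\pi\operatorname{Bi}(h^{-2/3}\zeta)}{h^{1/6}\zeta'^{1/2}}+\varepsilon_+,\quad [\varepsilon_\pm]\ls he^{\pm d/h}.
\end{equation}
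In particular $[y_\pm]\ls e^{\pm d/h}$ and $h(y_-y_+'-y_-'y_+)=1+\cO(h)$.

\begin{lemma}\label{loc}
Let $J\Subset J'$ be compact intervals with $V'\neq0$ on $J'$. Let $\Phi$ be Lipschitz with $\Phi'^2\le\max(V-z,0)$ on $J'$. If $-h^2u''+(V-z)u=hf$ on $J'$, then, for $h$ bounded,
\[
\sup_Je^{\Phi/h}[u]\ls\|e^{\Phi/h}u\|_{L^2(J')}+\|e^{\Phi/h}hu'\|_{L^2(J')}+\int_{J'}e^{\Phi/h}q^{-1/4}|f|\,dx.
\]
\end{lemma}

\begin{proof}
We may assume that $V'>0$, and extend $V$ monotonically outside $J'$ so that $V-z$ has a zero. Take solutions with $[y_\pm]\ls e^{\pm d/h}$ and $h(y_-y_+'-y_-'y_+)=1$. They are given by \eqref{olver} for small $h$, and trivially otherwise. Write $(u,u')=c_+(y_+,y_+')+c_-(y_-,y_-')$. Then $|c_\pm|\ls e^{\mp d/h}[u]$ and $c_\pm'=\mp y_\mp f$. Since $d+\Phi$ is non-decreasing, for $x\in J$ and $x'\in J'$ to the right of $J$,
\[
e^{(d+\Phi)(x)/h}|c_+(x)|\ls e^{\Phi(x')/h}[u](x')+\int_{J'}e^{\Phi/h}q^{-1/4}|f|\,dx.
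\]
Average over $x'$, using that $q^{\pm1/4}$ are bounded in $L^2(J')$. The term $e^{(\Phi-d)/h}|c_-|$ is estimated in the same way from the left.
\end{proof}

We shall also use Agmon's identity. If $(P_j-z)u=hf$ and $g$ is bounded and Lipschitz, then
\begin{equation}\label{agmon}
\|h(gu)'\|^2+\int\big((V_j-z)g^2-h^2g'^2\big)u^2\,dx=h\int g^2fu\,dx .
\end{equation}

Energies $e$ close to a minimum $V(x_*)$ are handled by the substitution
\begin{equation}\label{scale}
\epsilon=e-\min V,\quad x=x_*+\sqrt\epsilon\,y,\quad\tilde u(y)=\epsilon^{1/4}u(x),\quad \tilde V=\frac{V-\min V}\epsilon,\quad \tilde h=\frac h\epsilon .
\end{equation}
It is unitary, and it turns $-h^2\partial_x^2+V-e$ into $\epsilon(-\tilde h^2\partial_y^2+\tilde V-1)$. For an eigenvalue $e$, the Bohr--Sommerfeld rule gives $\tilde h\ls1$. The potentials $\tilde V\ge0$ converge to $\frac12V''(x_*)y^2$ in $C^\infty_{\rm loc}$ as $\epsilon\to0$.

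\subsection{Reduced resolvents}
Fix a reference energy $E_0\in I$, at which $\mu,\omega,\Lambda$ are now evaluated. Let $\Pi_j$ be the spectral projector of $P_j$ on $[E_0-2c_0h,E_0+2c_0h]$. It is either zero or the projector on one normalized eigenfunction $\psi_j$, with eigenvalue $e_j$. For real $z$ with $|z-E_0|\le c_0h$, the operator $R_j=(P_j-z)^{-1}(1-\Pi_j)$ satisfies $\|hR_j\|\ls1$.

We use a weight $\Phi$ in one of two settings.
\begin{itemize}
\item[(U)] The potentials are general, $\Phi=0$ and $L=1$.
\item[(W)] We are in the symmetric case, $E_0=e=e_1=e_2$ and $\psi_2=\check\psi_1$. We put $L=1+\log(1+(e-\min V)^{-1})$ and $\eta=c_0h/L$, and we require $|z-e|\le\eta$. If $e+2\eta\ge0$, then $\Phi=0$. Otherwise, with $b=\beta(e+2\eta)<0$,
\[
\Phi(x)=\int_{-\infty}^x\mathbf 1_{[b,-b]}(y)\sqrt{V(-|y|)-e-2\eta}\,dy .
\]
\end{itemize}
In both settings $\Phi'^2\le\max(V_j-z,0)$ for $j=1,2$, and $L\ls\log(1/h)$. Moreover $L$ is bounded away from the bottom of the well. In (W) we have $|S'|\ls L$ on $[e,e+2\eta]$, so
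\begin{equation}\label{refl}
\Phi+\check\Phi=S(e+2\eta)=S(e)+\cO(h).
\end{equation}
Write $\|u\|_\pm=\|e^{\pm\Phi/h}u\|$.

\begin{lemma}\label{wt}
In setting {\rm(W)},
\[
\|\psi_1\|_+\ls L^{1/2},\qquad \|\psi_2\|_-\ls L^{1/2}e^{-S(e)/h},\qquad \|hR_jf\|_\pm\ls L^{3/2}\|f\|_\pm .
\]
\end{lemma}

\begin{proof}
We may assume that $e+2\eta<0$. Let $(P_1-z)u=hf$. We claim that
\[
|u(b)\,hu'(b)|\ls\|u\|^2+\|f\|^2 .
\]
Away from the bottom, this follows from \eqref{agmon} with $g=1$ and from Lemma \ref{loc}, applied near $b$ with no weight. The claim is invariant under \eqref{scale}, so the same argument proves it near the bottom.

On $[b,\infty)$ we have $V-z-\Phi'^2\ge\eta$. Identity \eqref{agmon} on this half-line, with $g=e^{\Phi/h}$, has the additional boundary term $-h^2u(b)u'(b)$. Hence
\[
\eta\|gu\|_{L^2(b,\infty)}^2\le h\|f\|_+\|gu\|_{L^2(b,\infty)}+Ch\big(\|u\|^2+\|f\|^2\big).
\]
Since $\Phi=0$ on $(-\infty,b]$, we obtain $\|u\|_+\ls L\|f\|_++L^{1/2}\|u\|$. Taking $u=\psi_1$ and $z=e$ gives the first bound. Taking $u=hR_1f$, with right-hand side $h(1-\Pi_1)f$, gives the bound for $R_1$ with the sign $+$. The sign $-$ follows by duality, and the statements for $j=2$ follow from \eqref{refl}.
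\end{proof}

From here until the end of Section \ref{S5}, constants in setting (W) may contain a fixed power of $L$. Since $\omega\le h^{1/3}$, the product of $\omega$ with any such power still tends to zero.

\subsection{Norms adapted to the crossing}
Let $\Omega=\{\min(V_1,V_2)\le E_2\}$, which is an interval, and let $D=V_1-V_2$. Fix $J=[-x_0,x_0]$ such that $J'=2J\subset\Omega$ and $V_1'V_2'\neq0$ on $J'$. Fix $\theta\in C_0^\infty$, equal to $1$ near $\Omega$, such that $D$ vanishes on $\operatorname{supp}\theta$ only at $0$. In the symmetric case we take $\theta$ even. With $q_j$ and $[\,\cdot\,]_j$ associated with $V_j$, define
\begin{align*}
\|u\|_{H^\pm}&=\|u\|_\pm+\|hu'\|_\pm,&
\|f\|_{Y_j^\pm}&=\int_Je^{\pm\Phi/h}q_j^{-1/4}|f|\,dx+\|\mathbf 1_{\R\setminus J}f\|_\pm,\\
\|u\|_{X_j^\pm}&=\|u\|_{H^\pm}+\sup_Je^{\pm\Phi/h}[u]_j,&
\|u\|_{Z_j^\pm}&=\|u\|_{X_j^\pm}+h^{-1}\|(P_j-z)u\|_{Y_j^\pm}.
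\end{align*}
Then $\|f\|_{Y_j^\pm}\ls\|f\|_\pm$ and $|\la f,u\ra|\le\|f\|_{Y_j^\pm}\|u\|_{X_j^\mp}$. We omit the sign from $H,X_j,Y_j,Z_j$ when it is the same throughout a formula.

\begin{proposition}\label{res}
We have $\|\psi_j\|_{Z_j^\pm}\ls\|\psi_j\|_\pm$, and
\begin{equation}\label{resest}
\|hR_jf\|_{Z_j}+\|\Pi_jf\|_{Z_j}\ls\|f\|_{Y_j},\qquad \|(1-\theta)u\|_H\ls h\|u\|_{Z_j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(P_j-z)u=hf$. Identity \eqref{agmon} with $g=e^{\pm\Phi/h}$ gives $\|hu'\|_\pm^2\ls\|u\|_\pm^2+h\|f\|_{Y_j}\|u\|_{X_j}$. Together with Lemma \ref{loc}, this yields
\begin{equation}\label{apriori}
\|u\|_{Z_j^\pm}\ls\|u\|_\pm+\|f\|_{Y_j^\pm}.
\end{equation}
This proves the bound for $\psi_j$. The bound for $\Pi_j$ follows, because $\|\psi_j\|_+\|\psi_j\|_-\ls1$ by Lemma \ref{wt}. Next, Lemma \ref{wt} and \eqref{apriori} give $\|hR_jf\|_{Z_j^\mp}\ls\|f\|_\mp$. By duality $\|hR_jf\|_\pm\ls\|f\|_{Y_j^\pm}$, and a second use of \eqref{apriori} gives the bound for $R_j$.

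On $\operatorname{supp}(1-\theta)$ we have $V_j-z\ge c>0$ and $\Phi'=0$. So \eqref{agmon} with $g=(1-\theta)e^{\pm\Phi/h}$ gives the last bound.
\end{proof}

\section{Study of the interaction near the crossing point}

Call an operator $b_0+b_1h\partial_x$ \emph{admissible} if $b_0,b_1,b_1'$ are bounded on $\R$ and $b_0,b_1$ are bounded in $C^\infty_{\rm loc}$, uniformly in $h$. The operators $W$, $W^*$ and $\check W$ are admissible.

\subsection{The interaction length}
Put $\ell=h^{1/2}\mu^{1/4}$, $x_\ell=|x|+\ell$ and $x_\mu=|x|+\mu$. We have
\[
\omega=\frac h\ell=\frac{\ell}{\mu^{1/2}},\qquad \ell\le\mu,\qquad \omega\le\mu^{1/2},\qquad h\ls\omega^2,\qquad\omega\Lambda^2\ls1 .
\]
The function $\mathsf q=q_1^{-1/2}+q_2^{-1/2}$ dominates each product $q_i^{-1/4}q_j^{-1/4}$.

\begin{lemma}\label{int}
On $J$ we have $q_j\ls x_\mu$ and $hx_\ell^{-1}x_\mu^{1/4}q_j^{-1/4}\ls\omega$. Moreover
\[
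\int_{|x|\le\ell}\mathsf q\ls\omega,\qquad h\int_J\frac{\mathsf q\,x_\mu^{1/2}}{x_\ell^2}\ls\omega,\qquad h\int_J\frac{\mathsf q}{x_\ell}\ls\omega^2\Lambda,\qquad h^2\int_J\frac{\mathsf q}{x_\ell^2}\ls\omega^3 .
\]
\end{lemma}

\begin{proof}
Since $|V_j(x)|\asymp|x|$ on $J$, we have $q_j\asymp x_\mu$ outside a region where $|x|\asymp\mu$. On that region $x_\ell\asymp x_\mu\asymp\mu$, and $\int q_j^{-1/2}\ls\mu^{1/2}$ because $V_j'\ne0$. So $\mathsf q$ may be replaced by $x_\mu^{-1/2}$ in the integrals, which are then elementary; note that $\log(2+\mu/\ell)\asymp\Lambda$.

Where $q_j\asymp x_\mu$, the pointwise bound follows from $h/\ell=\omega$. Where $|x|\asymp\mu$, it follows from $q_j\ge h^{2/3}$ and $h^{5/6}\mu^{-3/4}\le\omega$.
\end{proof}

Fix an even $\chi_0\in C_0^\infty(-1,1)$, equal to $1$ near $0$, and set
\[
\chi(x)=\theta(x)\big(1-\chi_0(x/\ell)\big),\qquad a=\chi/D .
\]
Then $|a^{(n)}|\ls x_\ell^{-1-n}$ for each $n$.

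\subsection{The bilinear estimate}

\begin{proposition}\label{bil}
For every admissible $B$, we have $|\la u,Bv\ra|\ls\omega\|u\|_{Z_1^\pm}\|v\|_{Z_2^\mp}$.
\end{proposition}

\begin{proof}
Normalize both norms to $1$. The weights cancel in every product below. The contribution of $\chi_0(x/\ell)\,uBv$ is $\cO(\omega)$ by Lemma \ref{int}, and that of $(1-\theta)uBv$ is $\cO(h)$ by \eqref{resest}.

Write $B=b_0+b_1h\partial_x$, $(P_1-z)u=hf$ and $(P_2-z)v=hg$. Put
\[
\mathcal N=b_0\,\mathcal N_0+b_1\,\mathcal N_1,\qquad \mathcal N_0=hu'\,v-u\,hv',\qquad\mathcal N_1=hu'\,hv'-(V_2-z)uv .
\]
Differentiation gives $h\mathcal N'=D\,uBv+h\mathcal E$, where
\[
\mathcal E=b_0'\mathcal N_0+b_1'\mathcal N_1-b_1V_2'uv-fBv+g(b_0u-b_1hu').
\]
Therefore
\[
\int\chi\,uBv\,dx=-h\int(a'\mathcal N+a\mathcal E)\,dx .
\]
Outside $J$, the right-hand side is $\cO(h)$ by the Cauchy--Schwarz inequality. On $J$,
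\[
|\mathcal N|\ls x_\mu^{1/2}\mathsf q,\qquad |\mathcal E|\ls\mathsf q+x_\mu^{1/4}q_2^{-1/4}\cdot e^{\pm\Phi/h}q_1^{-1/4}|f|+x_\mu^{1/4}q_1^{-1/4}\cdot e^{\mp\Phi/h}q_2^{-1/4}|g| .
\]
By Lemma \ref{int}, each term contributes $\cO(\omega)$.
\end{proof}

Set $K_1=hR_1W$ and $K_2=hR_2W^*$, and write $\hat\jmath=3-j$. We claim that
\begin{equation}\label{K}
\|K_jv\|_{Z_j}\ls\|v\|_H,\qquad\|K_jv\|_H\ls\omega\|v\|_{Z_{\hat\jmath}},\qquad\|K_{\hat\jmath}K_jv\|_H\ls\omega\|v\|_H .
\end{equation}
The first bound is \eqref{resest}. For the second, write $\la K_1v,f\ra=\la Wv,hR_1f\ra$. Proposition \ref{bil} and \eqref{resest} then bound $\|K_1v\|_\pm$, and \eqref{agmon} bounds the derivative. The case $j=2$ is the same. The third bound follows from the first two.

\subsection{The first correction to the eigenfunctions}
Put
\[
F_1=K_1\psi_2,\qquad F_2=K_2\psi_1,\qquad F_1^\sharp=haW\psi_2,\qquad F_2^\sharp=-haW^*\psi_1,\qquad F_j^\flat=F_j-F_j^\sharp .
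\]

\begin{lemma}\label{corr}
Let $B$ be admissible, fix a sign, and put $n=\|\psi_{\hat\jmath}\|_\pm$. Then, for $i=1,2$,
\[
\|F_j^\flat\|_{Z_j^\pm}\ls n\omega,\qquad\|BF_j^\sharp\|_{Y_i^\pm}\ls n\omega^2\Lambda .
\]
Moreover $e^{\pm\Phi/h}|BF_j^\sharp|\ls nhx_\ell^{-1}q_{\hat\jmath}^{-1/4}$ on $J$, and $\|\mathbf 1_{\R\setminus J}BF_j^\sharp\|_\pm\ls nh$.
\end{lemma}

\begin{proof}
Take $j=1$. The bounds on $BF_1^\sharp$ follow from Proposition \ref{res}, the equation $h^2\psi_2''=(V_2-e_2)\psi_2$ and Lemma \ref{int}. Since $P_1=P_2+D$,
\begin{equation}\label{varrho}
\varrho:=W\psi_2-h^{-1}(P_1-z)F_1^\sharp=(1-\chi)W\psi_2-(e_2-z)aW\psi_2-[P_2,aW]\psi_2,
\end{equation}
and $F_1^\flat=hR_1\varrho-\Pi_1F_1^\sharp$. For any coefficients $b_0,b_1$,
\begin{equation}\label{comm}
[P_2,b_0+b_1h\partial_x]\psi_2=-h\big(2b_0'+hb_1''\big)h\psi_2'-h\big(hb_0''+2b_1'(V_2-e_2)+b_1V_2'\big)\psi_2 .
\end{equation}
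We have $h/x_\ell\le x_\mu^{1/2}$ and $x_\ell\ls x_\mu^{1/2}$. So on $J$,
\begin{equation}\label{rhob}
e^{\pm\Phi/h}|\varrho|\ls n\,q_2^{-1/4}\big(\mathbf 1_{|x|\le\ell}+hx_\mu^{1/2}x_\ell^{-2}\big).
\end{equation}
Outside $J$, \eqref{resest} and \eqref{comm} give $\|\mathbf 1_{\R\setminus J}\varrho\|_\pm\ls nh$. Hence $\|\varrho\|_{Y_1^\pm}\ls n\omega$ by Lemma \ref{int}, and \eqref{resest} gives the bound on $F_1^\flat$.
\end{proof}

\section{Quantization condition}\label{S5}

\subsection{The effective matrix}
Let $u=(u_1,u_2)$ and $\Pi_ju_j=c_j\psi_j$. The components of $(P-z)u=0$ in the ranges of $1-\Pi_j$ read
\[
u_1=c_1\psi_1-K_1u_2,\qquad u_2=c_2\psi_2-K_2u_1 .
\]
By \eqref{K}, they have a unique solution for each $c=(c_1,c_2)$. The two remaining equations are $M(z)c=zc$, where
\[
M(z)=\begin{pmatrix}e_1+m_1&t\\ t&e_2+m_2\end{pmatrix},\qquad
\begin{aligned}t&=h\la\psi_1,W(1-K_2K_1)^{-1}\psi_2\ra,\\ m_1&=-h\la\psi_1,W(1-K_2K_1)^{-1}F_2\ra,\\ m_2&=-h\la\psi_2,W^*(1-K_1K_2)^{-1}F_1\ra .\end{aligned}
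\]
If $\Pi_j=0$, the $j$-th row and column are deleted. Thus $z$ is an eigenvalue of $P$ if and only if it is an eigenvalue of $M(z)$, and the multiplicities agree.

\begin{proposition}\label{eff}
In setting {\rm(U)}, with $w=\la\psi_1,W\psi_2\ra$, we have $w=\cO(\omega)$ and
\[
\|M'(z)\|\ls\omega^2,\qquad m_j=\cO(h\omega^2),\qquad t=hw+\cO(h\omega^3\Lambda).
\]
In setting {\rm(W)}, for some absolute constant $N$,
\begin{equation}\label{tw}
t=hw+\cO\big(h\omega^3\Lambda L^Ne^{-S(e)/h}\big).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $w$ is Proposition \ref{bil}. Since $M$ is a Schur complement, $\la M'(z)c,c\ra=-\|K_1u_2\|^2-\|K_2u_1\|^2$. This is $\cO(\omega^2|c|^2)$ by \eqref{K}.

\emph{The off-diagonal entry.} We have $t/h=w+\la WF_2,(1-K_1K_2)^{-1}F_1\ra$. We estimate $F_2$ with the sign $+$ and $F_1$ with the sign $-$. All the bounds then carry the factor $\|\psi_1\|_+\|\psi_2\|_-$, which we omit and which accounts for $e^{-S(e)/h}$ in \eqref{tw}.

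By \eqref{K}, $\|F_j\|_H\ls\omega$, and $t/h=w+\la WF_2,F_1\ra+\cO(\omega^3)$. Proposition \ref{bil} and Lemma \ref{corr} give $\la WF_2^\flat,F_1^\flat\ra=\cO(\omega^3)$. Lemmas \ref{corr} and \ref{int} give $\la WF_2^\sharp,F_1^\sharp\ra=\cO(\omega^3)$. Hence
\begin{equation}\label{T12}
t/h=w+T_1+T_2+\cO(\omega^3),\qquad T_1=\la WF_2^\sharp,F_1^\flat\ra,\quad T_2=\la F_2^\flat,W^*F_1^\sharp\ra .
\end{equation}
Each $T_j$ is $\cO(\omega^3\Lambda)$, by Lemma \ref{corr} and the duality between $Y_j$ and $X_j$.

\emph{The diagonal entries.} Here $\Phi=0$, and we treat $m_1$. By \eqref{K},
\[
m_1/h=-\la W^*\psi_1,F_2\ra-\la WF_2,K_1F_2\ra+\cO(\omega^3).
\]
Since $\|K_1F_2^\flat\|\ls\omega^2$, the term $\la WF_2,K_1F_2^\flat\ra$ is $\cO(\omega^3)$. Since $\|K_1F_2^\sharp\|_{Z_1}\ls\omega^2\Lambda$, we have $\la WF_2^\flat,K_1F_2^\sharp\ra=\cO(\omega^4\Lambda)$ and $\la WF_2^\sharp,K_1F_2^\sharp\ra=\cO(\omega^4\Lambda^2)$. Thus
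\begin{equation}\label{m1}
m_1=-h\la W^*\psi_1,hR_2W^*\psi_1\ra+\cO(h\omega^3).
\end{equation}
Now $\la W^*\psi_1,F_2^\flat\ra=\cO(\omega^2)$ by Proposition \ref{bil}. As $\omega^2=h\mu^{-1/2}$, it remains to prove that
\begin{equation}\label{pv}
\int a\,(W^*\psi_1)^2\,dx=\cO(\mu^{-1/2}).
\end{equation}
If $\mu\ls h^{2/3}$, this follows from Lemma \ref{int}. Otherwise, choose $c>0$ small, so that $Q=V_1-e_1$ satisfies $|Q|\asymp\mu$ for $|x|\le c\mu$. The region $|x|\ge c\mu$ contributes $\cO(\mu^{-1/2})$, as in Lemma \ref{int}.

For $|x|\le c\mu$ we have $|\psi_1|\ls\mu^{-1/4}$ and $|h\psi_1'|\ls\mu^{1/4}$. With an error $\cO(\mu^{1/2})$, we may replace $a$ by the odd function $\chi/(D'(0)x)$ and freeze the coefficients of $W^*$ at $0$. Put $G=(h\psi_1')^2-Q\psi_1^2$. Then $G=\cO(\mu^{1/2})$, $G'=-V_1'\psi_1^2=\cO(\mu^{-1/2})$, and
\[
2\psi_1h\psi_1'=h(\psi_1^2)',\qquad2(h\psi_1')^2=h(\psi_1h\psi_1')'+G,\qquad2\psi_1^2=\frac{h(\psi_1h\psi_1')'-G}{Q}.
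\]
Both $G$ and $G/Q$ equal a constant plus $\cO(|x|\mu^{-3/2})$, and constants integrate to zero against $\chi/x$. After an integration by parts, the derivative terms contribute $\cO(h/(\ell\mu))=\cO(\mu^{-1/2})$. This proves \eqref{pv}.
\end{proof}

\subsection{The diagonal entries in the symmetric case}

\begin{proposition}\label{diff}
In the symmetric case, with $E_0=e=e_1=e_2$, we have
\[
m_1-m_2=h^2\delta(e)+\cO(h\omega^3).
\]
In the fully symmetric case, $m_1=m_2$.
\end{proposition}

\begin{proof}
The last statement holds because the reflection then exchanges $K_1$ and $K_2$. For the first, take $\Phi=0$ and $B_\pm=W^*\pm\check W$. Formula \eqref{m1} and the reflection of its analogue for $m_2$ give
\[
m_1-m_2=-h\la B_+\psi_1,hR_2B_-\psi_1\ra+\cO(h\omega^3).
\]
Modulo $\cO(h)$, the coefficients of $B_-$ vanish at $0$. Put
\[
A=\frac\theta D\big(r_0-\check r_0-(r_1-\check r_1)h\partial_x\big),
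\]
which is admissible. By \eqref{resest}, $B_-\psi_1=DA\psi_1+\cO(h)$ in $L^2$. By the analogue of \eqref{comm} for $P_1$, $(P_2-z)A\psi_1=-DA\psi_1+\cO(h)$ in $L^2$. Therefore
\[
hR_2B_-\psi_1=-hA\psi_1+h\Pi_2A\psi_1+hR_2f,\qquad\|f\|\ls h .
\]
By Proposition \ref{bil}, the last two terms have scalar product $\cO(h\omega)=\cO(\omega^3)$ with $B_+\psi_1$. Integration by parts gives
\[
\la B_+\psi_1,A\psi_1\ra=\int\frac\theta D\Big(r_0^2-\check r_0^2+(e-V)(r_1^2-\check r_1^2)\Big)\psi_1^2\,dx+\cO(h).
\]
By Lemma \ref{av} this equals $\delta(e)+\cO(h^{1/2})$. Finally, $h^{5/2}\ls h\omega^3$.
\end{proof}

\section{Asymptotics of the overlap integral}

In this section we are in setting (W) with $z=e$. We write $\psi=\psi_1$ and $S=S(e)$.

\begin{proposition}\label{ov}
Fix $c>0$. If $e\ge\min V+c$, then
\begin{equation}\label{ov1}
hw=\tau(e)+\cO(h^2\omega e^{-S/h}).
\end{equation}
If $e\le-c$, then for some absolute constant $N$
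\begin{equation}\label{ov2}
w=\Big(\frac{2\pi h|e|^{1/2}}{V'(0)}\Big)^{1/2}\big(r_0(0)+r_1(0)|e|^{1/2}\big)\psi(0)^2+\cO\big(h^{3/2}L^Ne^{-S/h}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Let $W_0$ be admissible and supported in $J$, with coefficients at $0$ equal to $r_0(0)+\cO(h)$ and $r_1(0)$. Then $\theta(W-W_0)=DA+hB$ with $A$ and $B$ admissible. Since $(P_1-e)\psi=0$, we have $\la\psi,DA\check\psi\ra=-\la\psi,[P_2,A]\check\psi\ra$. By \eqref{comm}, $[P_2,A]\check\psi$ is $h$ times an admissible operator applied to $\check\psi$. On $\operatorname{supp}(1-\theta)$, the bound \eqref{resest}, used with a smaller cutoff, gains a factor $h$ from each eigenfunction. So Proposition \ref{bil} gives
\begin{equation}\label{W0}
w=\la\psi,W_0\check\psi\ra+\cO(h\omega L^Ne^{-S/h}).
\end{equation}
Below, $\chi_1$ is an even cutoff, equal to $1$ near $0$ and supported in a small fixed interval $[-x_1,x_1]$.

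\emph{Step 2: $e\le-c$.} Take $W_0=\chi_1W$. By \eqref{LG}, on $[-x_1,x_1]$,
\[
\psi=\psi(0)\Big(\frac{|e|}{V-e}\Big)^{1/4}e^{-\int_0^x\sqrt{V-e}/h}(1+\cO(h)),\qquad h\psi'=-\big(\sqrt{V-e}+\cO(h)\big)\psi .
\]
The exponent in $\psi\check\psi$ is $-(V'(0)x^2/(2|e|^{1/2})+\cO(x^4))/h$. Laplace's method gives \eqref{ov2}, since $\psi(0)^2\ls e^{-S/h}$ by Lemma \ref{furry}. If also $e\ge\min V+c$, then \eqref{ov1} follows from Lemma \ref{furry} and \eqref{regimes}.

\emph{Step 3: reduction to Airy functions.} Let $e\ge\min V+c$, and let $\psi^{\rm a}=\mathsf n\,\zeta'^{-1/2}\Ai(h^{-2/3}\zeta)$ be the function of Lemma \ref{airy}, where $\mathsf n^2=\pi h^{-1/3}/\cA'(e)$. It satisfies $(P_1-e)\psi^{\rm a}=\cO(h^2)\psi^{\rm a}$ pointwise. Also $\Phi\le d$. Hence $\psi-\psi^{\rm a}$, multiplied by a cutoff supported in $J'$ and equal to $1$ near $J$, has norm $\cO(h)$ in $Z_1^+$. By Proposition \ref{bil} and \eqref{refl}, we may replace $\psi$ by $\psi^{\rm a}$ on the right of \eqref{W0}.

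Write $\zeta_0,\zeta_1,\zeta_2$ for $\zeta(0),\zeta'(0),\zeta''(0)$, and choose
\[
W_0=\chi_1\,\zeta'(x)^{1/2}\Big(\frac{r_0(0)}{\zeta_1}+\frac{r_1(0)}{\zeta'(-x)}h\partial_x\Big)\zeta'(-x)^{1/2}.
\]
Then
\begin{equation}\label{wI}
w=\mathsf n^2\big(\zeta_1^{-1}r_0(0)\mathcal I_0-r_1(0)\mathcal I_1\big)+\cO(h\omega e^{-S/h}),
\end{equation}
where, for $n=0,1$,
\[
\mathcal I_n=h^{n/3}\int\chi_1(x)\Ai\big(h^{-2/3}\zeta(x)\big)\Ai^{(n)}\big(h^{-2/3}\zeta(-x)\big)\,dx .
\]

\emph{Step 4: $e\ge c$.} On $[-x_1,x_1]$, insert the complete asymptotic expansions of $\Ai$ and $\Ai'$. The leading term of $\psi^{\rm a}$ is $\cA'^{-1/2}(e-V)^{-1/4}\sin\Theta$, with $\Theta=h^{-1}\int_x^{\beta}\sqrt{e-V}+\frac\pi4$. The phase $\Theta-\check\Theta$ is not stationary, while
\[
\Theta+\check\Theta=\frac{\cB(e)}h+\frac\pi2+\frac1h\Big(\frac{V'(0)}{2\sqrt e}x^2+\cO(x^4)\Big).
\]
Stationary phase gives $\cA'w=h^{1/2}\cT(e,\cB/h)+\cO(h^{3/2})$, which is \eqref{ov1} by \eqref{regimes}. To leading order, $h\psi'$ is obtained from $\psi$ by adding $\pi/2$ to $\Theta$ and multiplying by $-\sqrt{e-V}$. So the same computation gives
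\begin{equation}\label{quad}
\int\chi_1\,h\psi'\,W\check\psi\,dx=-\frac{\sqrt{eh}}{\cA'(e)}\,\partial_\vartheta\cT(e,\cB/h)+\cO(h).
\end{equation}

\emph{Step 5: $|e|$ small.} Since $c$ was arbitrary, it remains to treat $|e|\le E_*$ for some $E_*>0$. We use the formula \cite[Lemma 2.6]{Ok}
\[
\int_\R e^{sy}\Ai(y+y_0)\Ai(y-y_0)\,dy=\frac{1}{2\sqrt{\pi s}}\,e^{s^3/12-y_0^2/s},\qquad\re s>0 .
\]
Invert this Laplace transform, rescale, and put $\zeta_\pm(x)=\frac12(\zeta(x)\pm\zeta(-x))$. Since $\chi_1$ is even, the integrand of $\mathcal I_1$ may be replaced by its even part, which is $\frac h2\partial_{\zeta_+}$ of the integrand of $\mathcal I_0$. We obtain
\begin{equation}\label{contour}
\mathcal I_n=\frac{h^{-1/6}}{4\pi^{3/2}i}\int_{\mathcal C}\Big(-\frac s2\Big)^ns^{-1/2}e^{\phi(s)/h}\int\chi_1(x)e^{-\varphi(x,s)/(hs)}\,dx\,ds,
\end{equation}
with
\[
\phi=\frac{s^3}{12}-\zeta_0s,\qquad\varphi=\zeta_-^2+s^2(\zeta_+-\zeta_0).
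\]

Let $s_*=2\sqrt{\zeta_0}$, taken in $i\R_+$ if $\zeta_0<0$. For $\mathcal C$, oriented upward, we take the ray $s_*+\R_+e^{i\pi/3}$, its complex conjugate, and the segment $[\bar s_*,s_*]$. This is allowed because $|e^{-\zeta_-^2/(hs)}|\le1$ for $\re s\ge0$. On the segment $\re\phi=-S$. On the rays, at distance $r$ from the vertex, $\re\phi\le-S-r^3/12$. In particular $\int_{\mathcal C}|e^{\phi/h}||ds|\ls e^{-S/h}$.

We have $|\zeta_-|\asymp|x|$ and $\zeta_+-\zeta_0=\cO(x^2)$. Fix $s_0>0$ so small that, for $|s|\le2s_0$ and $x\in J$,
\[
|\partial_x\varphi|\gtrsim|x|,\qquad |s|^2|\zeta_+-\zeta_0|\le\zeta_-^2 .
\]
Then choose $E_*$ such that $|s_*|\le s_0/4$, and finally $x_1$ small. The part $|s|\ge s_0$ of \eqref{contour} is then $\cO(h^\infty e^{-S/h})$, because there the inner integral is $\cO(e^{Cx_1^2|s|/h})$.

For $|s|\le s_0$ and $\re s\ge0$, we have $\re(\varphi/s)=\re s\,(\zeta_-^2/|s|^2+\zeta_+-\zeta_0)\ge0$. So the stationary phase theorem for complex phases \cite[Theorem 7.7.5]{Ho} applies uniformly, with large parameter $1/(h|s|)$. The inner integral equals
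\[
\sqrt{\pi hs}\,\big(p_0(s)+hp_1(s)+\cO(h^2)\big),\qquad p_0=\big(\zeta_1^2+\tfrac12\zeta_2s^2\big)^{-1/2},
\]
where $p_0$ and $p_1$ are holomorphic and bounded in $|s|<2s_0$.

Any such function can be written $p=p_a+p_bs+\phi'(s)\tilde p(s)$, with constants $p_a,p_b$. An integration by parts replaces the last term by $-h\tilde p'$, up to negligible end-point terms. Moreover, since $\rho(e)=2^{2/3}\zeta_0$,
\[
\frac1{2\pi i}\int_{\mathcal C}(-s)^ne^{\phi/h}ds=(4h)^{(n+1)/3}\Ai^{(n)}(h^{-2/3}\rho)=\cO(\omega e^{-S/h}),\qquad n=0,1.
\]
Apply this reduction twice, and use that $p_0$ is even and $h\ls\omega$. This gives
\[
\mathcal I_n=2^{-(n+1)/3}h^{(n+2)/3}p_0(s_*)\Ai^{(n)}(h^{-2/3}\rho)+\cO(h^{4/3}\omega e^{-S/h}).
\]
Differentiating $\zeta\zeta'^2=V-e$ at $0$ gives $p_0(s_*)=(\zeta_1/V'(0))^{1/2}$. Also $\zeta_1=2^{1/3}\kappa(e)$. Substitution in \eqref{wI} proves \eqref{ov1}.
\end{proof}

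\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Suppose that $M(z)$ has size two and $|e_j-E_0|\le c_0h/2$. Its eigenvalues $\nu_-(z)\le\nu_+(z)$ are within $\cO(h\omega)$ of the $e_j$, and they have Lipschitz constant $\cO(\omega^2)$, by Proposition \ref{eff}. So each equation $z=\nu_\pm(z)$ has exactly one solution $E_\pm$ with $|z-E_0|\le c_0h$. These are the eigenvalues of $P$ in that window, and
\begin{equation}\label{gap}
E_+-E_-=(1+\cO(\omega^2))\sqrt{(e_1+m_1-e_2-m_2)^2+4t^2}\,\Big|_{z=E_-}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Replace $W$ by $\varsigma W$ with $0\le\varsigma\le1$, and apply Proposition \ref{eff} with $E_0=z$. It shows that every eigenvalue $z$ near $I$ lies within $Ch\omega$ of the spectrum of $P_1\oplus P_2$. Each connected component of this neighborhood contains at most two of the $\lambda^0_n$, so it has length $\cO(h\omega)$. The $n$-th min-max value is continuous in $\varsigma$ and cannot leave its component. This proves (i).

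If $|e_1-e_2|\le c_0h$, take $E_0=(e_1+e_2)/2$. Then (ii) follows from $m_j=\cO(h\omega^2)$ and $t=hw+\cO(h\omega^2)$. Otherwise take $E_0=e_1$. The eigenvalue $z=e_1+\cO(h\omega)$ satisfies either $z=e_1+m_1$, or $(z-e_1-m_1)(z-e_2-m_2)=t^2$ with $|z-e_2-m_2|\ge c_0h/2$. In both cases $z=e_1+\cO(h\omega^2)$. \qed

\subsection{Proof of Theorem \ref{T2}}
Take $E_0=e$, the eigenvalue of $P_1$ with $e=E+\cO(h^2)$. Since $|E_\pm-e|\ls h\omega=o(\eta)$, setting (W) applies at $z=E_\pm$. For $e\ge\min V+c$, \eqref{tw} and \eqref{ov1} give
\begin{equation}\label{ttau}
t=\tau(e)+\cO(h\omega^3\Lambda e^{-S(e)/h}).
\end{equation}
For $e\le-c$, \eqref{tw}, \eqref{ov2}, Lemma \ref{furry} and \eqref{regimes} give $t=g_k\tau(e)+o(h^{3/2}e^{-S(e)/h})$.

We may replace $e$ by $E$ in these formulae. Indeed $|\tau'|\ls\omega e^{-S/h}$ away from the bottom, and $S(e)-S(E)=\cO(h^2L)$ everywhere. Also $\delta(e)=\delta(E)+\cO(h^2)$. Now \eqref{main1} follows from \eqref{gap} and Proposition \ref{diff}.

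In the fully symmetric case $m_1=m_2$, and $M(z)$ has the eigenvectors $(1,\pm1)$. They correspond to $u_2=\pm\check u_1$. The eigenvalues solve $z=e+m_1(z)\pm t(z)$, so $E^{\rm ev}-E^{\rm od}=2(1+\cO(\omega^2))\,t(E^{\rm od})$. This proves \eqref{main2} and \eqref{main3}. \qed

\subsection{Proof of Theorem \ref{T3}}
Here $\Phi=0$ and $\ell\asymp\omega\asymp h^{1/2}$. We compute $T_1$ in \eqref{T12}. Write $\psi=\psi_1$, $F=F_1^\flat$ and $\mathsf r=r_0(0)^2+er_1(0)^2$. Choose $x_1$ such that $q_j\asymp1$ on $[-x_1,x_1]$. On this interval, Lemma \ref{corr} and its proof give
\[
|F|+|hF'|\ls h^{1/2},\qquad (P_1-e)F=hf,\qquad f=\varrho+\cO(h^{1/2}),\qquad|\varrho|\ls hx_\ell^{-2}.
\]
For $\ell\le|x|\le x_1$ we have $WF_2^\sharp=-h\mathsf r\psi/(2V'(0)x)+\cO(h)$. The other values of $x$ contribute $\cO(h^{3/2})$ to $T_1$. Hence
\[
T_1=-\frac{h\mathsf r}{2V'(0)}\int_{\ell\le|x|\le x_1}\frac{\psi F}x\,dx+\cO(h^{3/2}).
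\]
Put $G=(e-V)\psi F+h\psi'\,hF'$. Then
\[
G'=-V'\psi F-h\psi'f,\qquad4(e-V)\psi F=2G-h^2(\psi F)''-h\psi f .
\]
By the second identity and an integration by parts, we may replace $\psi F$ by $G/(2e)$ in the integral, with an error $\cO(h^{1/2})$. By the first, for $\ell\le x\le x_1$,
\[
G(x)-G(-x)=-\mathsf j+\cO(h/x+h^{1/2}x),\qquad\mathsf j=\int\chi_1\,h\psi'\varrho\,dx=\cO(h^{1/2}).
\]
Since $\log(x_1/\ell)=\frac12\log(1/h)+\cO(1)$, we get
\[
T_1=\frac{\mathsf r\,\mathsf j}{8V'(0)e}\,h\log\frac1h+\cO(h^{3/2}).
\]
We have $(P_1-z)(\chi_1h\psi')=\cO(h)$ pointwise and $\int|F_1^\sharp|\ls h\log(1/h)$. So by \eqref{varrho}, $\mathsf j$ equals the integral in \eqref{quad} up to $\cO(h\log(1/h))$.

The reflection turns $T_2$ into the quantity $T_1$ for the interaction $\check W^*$, which has the same $r_0(0)$ and $r_1(0)$. So $T_2$ has the same asymptotics. With \eqref{T12}, \eqref{quad} and \eqref{ov1}, we obtain
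\[
t=\frac{h^{3/2}}{\cA'(e)}\Big(\cT-\gamma h\log\frac1h\;\partial_\vartheta\cT\Big)(e,\cB/h)+\cO(h^{5/2})=\tau_1(E)+\cO(h^{5/2}).
\]
Using this in place of \eqref{ttau} proves the first assertion. The upper bounds in (i) and (ii) follow, and so does the lower bound $E_+-E_-\ge ch^2$.

Now fix $k$ large, let $E$ run through $I'$, and put $h=\cA(E)/((k+\frac12)\pi)$. We can write $\cT(E,\cB/h)=C(E)\sin\vartheta_k(E)$, where $C>0$ and
\[
\vartheta_k=(k+\tfrac12)\pi\,\cB/\cA+\vartheta_0,
\]
with $C$ and $\vartheta_0$ continuous and independent of $k$. The range of $\vartheta_k$ has length at least a constant times $k$.

Where $\sin\vartheta_k=0$, we have $\mathcal D=0$, $\tau=\cO(h^{5/2})$ and $|\tau_1|\asymp h^{5/2}\log(1/h)$. This gives the optimality statements. In the fully symmetric case, where $\sin\vartheta_k=\pm1$, the difference $E^{\rm ev}-E^{\rm od}$ has the sign $\pm$. It is continuous in $h$, because $E^{\rm ev}$ and $E^{\rm od}$ are isolated simple eigenvalues of the operators $u\mapsto P_1u\pm hW\check u$. It therefore vanishes at least $ck$ times. \qed

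\appendix
\section{Eigenfunctions of the scalar operator}

Let $\psi$ be a normalized eigenfunction of $P_1$ with eigenvalue $e\in I$, positive on $[\beta,\infty)$. We drop the index $1$, and we write $\alpha=\alpha(e)$, $\beta=\beta(e)$ and $Q=V-e$.

\begin{lemma}\label{av}
Let $g$ be bounded in $C^\infty_{\rm loc}$ and in $L^\infty$, and put $\bar g=\frac1{2\cA'(e)}\int_\alpha^\beta g\,|Q|^{-1/2}dx$. Then $\int g\psi^2=\bar g+\cO(h^{1/2})$. For $e\ge\min V+c$ the error is $\cO(h^2)$.
\end{lemma}

\begin{proof}
For $b\in C_0^\infty$, integration by parts gives
\[
\int(-2b'Q-bV')\psi^2\,dx=-\frac{h^2}2\int b'''\psi^2\,dx .
\]
On $(\alpha,\beta)$, the equation $-2b'Q-bV'=g-\bar g$ is solved by $b=\frac12|Q|^{-1/2}\int_\alpha^x(g-\bar g)|Q|^{-1/2}$. The integral over $(\alpha,\beta)$ vanishes. Using $Q$ as a coordinate, we see that $b$ extends as a smooth solution across both turning points. Cut it off outside a neighborhood of the well. There $\int Q\psi^2=\cO(h^2)$ by \eqref{agmon}. This proves the result for $e\ge\min V+c$.

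Near the bottom, use \eqref{scale} and write $g=g(x_*)+\sqrt\epsilon\,\tilde g(y)$. The function $\tilde g$ is bounded in $C^\infty_{\rm loc}$, and $|\tilde g|\ls\tilde V-1$ for large $|y|$. The same argument gives the error $\sqrt\epsilon\,\tilde h^2\ls h^{1/2}$.
\end{proof}

\begin{lemma}\label{airy}
Let $e\ge\min V+c$, and let $\zeta$ and $d$ be attached to the turning point $\beta$ as in \eqref{olver}. Put $\psi^{\rm a}=(\pi/\cA'(e))^{1/2}h^{-1/6}\zeta'^{-1/2}\Ai(h^{-2/3}\zeta)$. Then $[\psi-\psi^{\rm a}]\ls he^{-d/h}$ on compact subsets of $(\alpha,\infty)$, in particular on $J'$.
\end{lemma}

\begin{proof}
Write $\psi=c_-y_-+c_+y_+$ on an interval whose right end $x_2>\beta$ lies beyond the compact set. At $x_2$ we have $\psi\psi'<0$, since $\psi\in L^2$ and $Q>0$ on $[x_2,\infty)$. Also $hy_\pm'/y_\pm=\pm\sqrt Q+\cO(h)$ there. Hence $|c_+y_+(x_2)|\ls|c_-y_-(x_2)|$, so $[c_+y_+]=\cO(h^\infty)|c_-|e^{-d/h}$ on the compact set. Lemma \ref{av}, with $g\ge0$ supported inside the well, then gives $c_-^2=\cA'(e)^{-1}(1+\cO(h))$.
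\end{proof}

For $x>\beta$, define
\[
\Gamma(x)=4\cA'(e)\,Q(x)^{1/2}\psi(x)^2\exp\Big(\frac2h\int_\beta^x\sqrt Q\Big).
\]
Let $[x',x_2]$ be an interval to the right of $\beta$, with $x_2>0$ fixed. Suppose that
\[
\mathcal V=h\int_{x'}^{x_2}\big|Q^{-1/4}(Q^{-1/4})''\big|\,dx
\]
is small. The Liouville--Green theorem \cite[Chapter 6, Theorem 2.1]{Ol} gives solutions $Q^{-1/4}e^{\pm\int\sqrt Q/h}(1+\cO(\mathcal V))$, with the corresponding formula for the derivatives. The growing one is negligible in $\psi$, by the argument of Lemma \ref{airy}. Thus, for $x\ge x'$ at a fixed distance to the left of $x_2$,
\begin{equation}\label{LG}
\Gamma(x)=\Gamma(x')\big(1+\cO(\mathcal V+h)\big),\qquad \frac{h\psi'}{\psi}=-\sqrt Q\,\big(1+\cO(\mathcal V)\big)-\frac{hQ'}{4Q}+\cO(h).
\end{equation}
If $Q$ is bounded below on the interval, then $\mathcal V=\cO(h)$.

\begin{lemma}\label{furry}
Let $e\le-c$ correspond to the integer $k$ in the Bohr--Sommerfeld rule. Then, uniformly as $h\to0$,
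\[
\Gamma(0)=4\cA'(e)|e|^{1/2}\psi(0)^2e^{S(e)/h}=g_k+o(1).
\]
If also $e\ge\min V+c$, then $\Gamma(0)=1+\cO(h)$.
\end{lemma}

\begin{proof}
The second statement follows from Lemma \ref{airy}. For the first, it is enough to consider sequences with $h\to0$ and $\epsilon=e-\min V\to0$. The function $\Gamma$ is invariant under \eqref{scale}.

Let $x'=x_*+\sqrt\epsilon\,Y$ with $Y$ large and fixed. On $[x',x_2]$ we have $Q\asymp(x-x_*)^2$, so $\mathcal V\ls\tilde hY^{-2}\ls Y^{-2}$. By \eqref{LG}, $\Gamma(0)=\Gamma(x')(1+\cO(Y^{-2}+h))$.

If $\tilde h\to0$, then $k\to\infty$ and $g_k\to1$. Lemma \ref{airy}, applied to the rescaled operator, gives $\Gamma(x')\to1$.

Otherwise we may assume that $k$ is constant and that $\tilde h$ has a positive limit. By the equation and \eqref{agmon}, $\tilde\psi$ converges locally uniformly to the $k$-th normalized eigenfunction of the limiting harmonic oscillator. After a dilation this oscillator is $-\partial_y^2+y^2$, with eigenvalue $2k+1$ and $\cA'=\pi/2$. As $y\to\infty$, the square of the eigenfunction is asymptotic to $2^ky^{2k}e^{-y^2}/(k!\sqrt\pi)$, and
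\[
2\int_{\sqrt{2k+1}}^y\sqrt{s^2-2k-1}\,ds=y^2-\big(k+\tfrac12\big)\Big(1+\log\frac{2y^2}{k+\frac12}\Big)+o(1).
\]
So for the oscillator $\Gamma(y)\to g_k$. Letting $Y\to\infty$ completes the proof.
\end{proof}

\end{document}
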